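\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bM}{{\mathbb M}}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\setcounter{tocdepth}{1}

\title[Normal bundles of rational curves in Grassmannians]{Normal bundles of general rational curves in Grassmannians and block Hankel matrices}
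\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 14M15, 14N35, 15B05}

\begin{abstract}
Consider a general rational curve of degree $d$ in the complex Grassmannian $\Gr(a,a+b)$. We calculate the splitting type of its normal bundle for all $a$, $b$ and $d$. This proves, in characteristic zero, the conjecture of Coskun, Larson and Vogt on when this bundle is balanced, and it gives the exact number of general points through which such a curve passes. We express the differential of the curve through the inverse of a block Hankel matrix, and we degenerate this matrix to one of corank $\lfloor (a+b)/2\rfloor$. In the limit the differential becomes a sum of arbitrary tensors of rank one, which can be moved independently by automorphisms of the projective line. For $\Gr(a,2a)$ and for the Lagrangian Grassmannian a positivity argument gives more: the differential of a general curve is a general map from $T_{\P^1}$ to the restricted tangent bundle.
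\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n=a+b$ and let $X=\Gr(a,V)$ be the Grassmannian of its $a$-dimensional subspaces. Let $f:\P^1\to X$ be a general morphism of degree $d\ge 1$. If $\dim X\ge 2$ then $f$ is an immersion, and its normal bundle $N_f:=f^*T_X/T_{\P^1}$ is a direct sum of line bundles. Their degrees control the deformations of the curve, and the smallest one determines how many general points of $X$ can be joined by a rational curve of degree $d$. A bundle on $\P^1$ is called {\em balanced} if the degrees of any two of its summands differ by at most $1$. A theorem of Sacchiero \cite{sacchiero} (see also Ran \cite{ran:normal}) states that $N_f$ is balanced for $X=\P^b$ and $d\ge b$.

Coskun, Larson and Vogt \cite{CLV} found that this can fail in the other Grassmannians, and they proved that the degrees of the summands of $N_f$ always differ by at most $2$. They identified two obstructions to balancedness, besides one which is special to characteristic $2$. The curve may lie in a smaller Grassmannian, or the bundle $f^*T_X$ may be too unbalanced to have a balanced quotient of the required rank and degree. They conjectured that there are no other obstructions. Families of balanced examples had been constructed by Ran \cite{ran:scrolls} in the language of scrolls, and the case $a=2$ was studied by Cao \cite{cao}.

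In this paper we determine $N_f$ for every complex Grassmannian and every degree, and we deduce the conjecture in characteristic zero. We use the characteristic in an essential way, and we make no claim about fields of positive characteristic. The usual approach to normal bundles specializes the curve to a reducible one. Here the domain and the bundle $f^*T_X$ stay fixed, and only the map $T_{\P^1}\to f^*T_X$ is specialized.

\subsection{Statement of results}
By duality we may assume that $a\le b$, and we exclude $X=\P^1$ by assuming that $b\ge 2$. Write
\[ d=ai+a_1=bj+b_1, \qquad 0\le a_1<a,\quad 0\le b_1<b, \]
and set $a_0:=a-a_1$, $b_0:=b-b_1$ and $e:=i+j$. The pull-backs of the tautological subbundle and quotient bundle by a general $f$ are the balanced bundles
\begin{equation}\label{eq:SQ}
S=\cO(-i)^{a_0}\oplus\cO(-i-1)^{a_1};\qquad Q=\cO(j)^{b_0}\oplus\cO(j+1)^{b_1}.
\end{equation}
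Therefore
\begin{equation}\label{eq:T}
f^*T_X=S^*\otimes Q=\cO(e)^{r_0}\oplus\cO(e+1)^{r_1}\oplus\cO(e+2)^{r_2},
\end{equation}
where $r_0:=a_0b_0$, $r_1:=a_0b_1+a_1b_0$ and $r_2:=a_1b_1$. Our main result is proved in \S\ref{s:normal}.

\begin{thm}\label{thm:main}
Let $f:\P^1\to X$ be a general morphism of degree $d\ge b$.
\begin{itemize}
\item[(a)] If $e\le r_0$ then
\[ N_f\simeq \cO(e)^{r_0-e+1}\oplus\cO(e+1)^{r_1+e-2}\oplus\cO(e+2)^{r_2}. \]
\item[(b)] If $e>r_0$ then $N_f$ is the balanced bundle of rank $ab-1$ and degree $nd-2$.
\end{itemize}
\end{thm}

A curve of degree $d<b$ lies in a smaller Grassmannian, and its normal bundle is obtained from the theorem by adding explicit summands; see Proposition \ref{prop:degenerate}. This leads to the classification predicted in \cite{CLV}.

\begin{cor}\label{cor:balanced}
Let $f:\P^1\to X$ be a general morphism of degree $d\ge1$. Then $N_f$ is not balanced if and only if one of the following holds:
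\begin{itemize}
\item[(i)] $1<d<b$ and $d\neq a$;
\item[(ii)] $d\ge b$, $a_1b_1\neq0$, and $i+j\le(a-a_1)(b-b_1)$.
\end{itemize}
\end{cor}

Rational curves in $X$ correspond to rational scrolls in $\P(V)$. The next corollary therefore says how many general linear spaces can be rulings of a scroll of degree $d$.

\begin{cor}\label{cor:points}
Let $d\ge b$. The largest number of general points of $X$ which lie on the image of a morphism $\P^1\to X$ of degree $d$ equals
\[ e+1\quad\text{if } e\le r_0;\qquad 1+\Bigl\lfloor\frac{nd-2}{ab-1}\Bigr\rfloor\quad\text{if } e>r_0. \]
\end{cor}

These results follow from a property of the differential of $f$. For an integer $m$, the dual of $df$ induces a map
\[ \mu_m(df):\coh^0(f^*\Omega_X(m))\to\coh^0(\Omega_{\P^1}(m)) \]
whose kernel is $\coh^0(N_f^*(m))$. Recall that a linear map has {\em maximal rank} if it is injective or surjective.

\begin{thm}\label{thm:maxrank}
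If $f$ is general of degree $d\ge b$, then $\mu_m(df)$ has maximal rank for every $m$.
\end{thm}

The proof has three steps. One can regard $df$ as an $a\times b$ matrix of binary forms, and Theorem \ref{thm:maxrank} says that its entries generate an ideal with the same Hilbert function as general forms of the same degrees. In \S\ref{s:hankel} we parametrize the curves by classes $\xi\in\Ext^1(Q,S)$. Such a class determines a $d\times d$ block Hankel matrix $h_\xi$, and $df$ is a linear function of $h_\xi^{-1}$. This is a geometric form of the classical fact that the inverse of a block Hankel matrix is a Bezoutian; see \cite{anderson.jury,lerer.tismenetsky}. If $a=b$ then $h_\xi$ can be chosen positive definite, and we deduce that the entries of $df$ are general forms.

For $a<b$ the entries need not be general (Remark \ref{rmk:notdominant}). The second step, which is the key one, is carried out in \S\ref{s:degeneration}. We let the trivial bundle $V\otimes\cO$ degenerate while $S$ and $Q$ stay fixed, and we prove that every sum of $\lfloor n/2\rfloor$ products $y\otimes x$, where $y\in\coh^0(S^*(-1))$ and $x\in\coh^0(Q(-1))$, is a limit of differentials. In \S\ref{s:maxrank} we distribute the columns of the matrix among these products, and we move each product by a separate element of $\GL_2$. The Borel fixed point theorem shows that the resulting spaces of forms are in general position.

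The first step also applies to the Lagrangian Grassmannian, and we obtain the analogue of Theorem \ref{thm:main} for this variety in \S\ref{ss:lagrangian}. Some examples are worked out in \S\ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

In this section we fix the notation and collect the facts about binary forms which are needed later. All sheaves and cohomology groups are on $\P^1$, and $c_+:=\max(c,0)$.

\subsection{Binary forms}
Let $R_m:=\coh^0(\cO(m))$ be the space of forms of degree $m$ in $z_0,z_1$, with its action of $\GL_2$; it is zero for $m<0$. If $A\subset R_m$ is a subspace, the Wronskian of a basis of $A$ is not identically zero. Hence
\begin{equation}\label{eq:orders}
\text{the orders of vanishing of $A$ at a general point are } 0,1,\dots,\dim A-1.
\end{equation}
The next lemma is the simplest case of the transversality of osculating flags used by Eisenbud and Harris \cite{eisenbud.harris}.

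\begin{lemma}\label{lemma:translate}
Let $A_1,\dots,A_k$ be subspaces of $R_m$. There exist $\gamma_1,\dots,\gamma_k\in\GL_2$ such that
\[ \dim(\gamma_1A_1+\dots+\gamma_kA_k)=\min\Bigl(\dim R_m,\ \sum_\nu\dim A_\nu\Bigr). \]
\end{lemma}

\begin{proof}
By induction it suffices to consider two subspaces $A$ and $B$. Let $Z$ be the closure of the $\GL_2$-orbit of $B$ in the Grassmannian of $R_m$, and let $z\in\P^1$ be general. By the Borel fixed point theorem the stabilizer of $z$ has a fixed point in $Z$. The only such point of the Grassmannian is the space $B_z$ of forms vanishing at $z$ to order at least $\dim R_m-\dim B$. By (\ref{eq:orders}), the sum $A+B_z$ has dimension $\min(\dim R_m,\dim A+\dim B)$. This is an open condition on $Z$, so it is satisfied by a translate of $B$.
\end{proof}

We deduce the well-known case of two variables of Fr\"oberg's conjecture \cite{froberg}, together with a consequence for vector bundles.

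\begin{lemma}\label{lemma:general}
(a) Let $g_\nu\in R_{c_\nu}$ be general forms, where $c_1,\dots,c_k\ge0$. Then the map $\bigoplus_\nu R_{m-c_\nu}\to R_m$ sending $(u_\nu)$ to $\sum u_\nu g_\nu$ has maximal rank for all $m$.

(b) Let $F$ be a balanced, globally generated bundle of rank at least $2$. The cokernel of a general section $\cO\to F$ is a balanced vector bundle.
\end{lemma}

\begin{proof}
Part (a) is clear for $k=1$. For $k\ge2$ and a fixed $m$, apply Lemma \ref{lemma:translate} to the spaces $g_\nu R_{m-c_\nu}$, with arbitrary $g_\nu\neq0$. Surjectivity in one degree $m\ge0$ implies it in all higher degrees, so only finitely many $m$ have to be considered.

In (b) the section has no zeros, so its cokernel $F'$ is a vector bundle. Assume that $\coh^0(F'^*(m))\neq0$. Then $\coh^0(F^*(m))\to R_m$ is not injective, hence it is surjective by (a). Further, $\coh^1(F^*(m))=0$, because $F^*(m)$ is balanced and has a section. Thus $\coh^1(F'^*(m))=0$. No twist of $F'^*$ has both $\coh^0$ and $\coh^1$ nonzero, which means that $F'$ is balanced.
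\end{proof}

\subsection{Rational curves in Grassmannians}\label{ss:curves}
{\em Until the end of \S\ref{s:maxrank} we assume that $d\ge b$.} Write the bundles from (\ref{eq:SQ}) as
\[ S=\bigoplus_{p=1}^a\cO(-i_p);\qquad Q=\bigoplus_{l=1}^b\cO(j_l), \]
where both sequences $(i_p)$ and $(j_l)$ are weakly increasing. Note that $i_1=i\ge j=j_1\ge1$. We use an affine coordinate $t$ to identify $\cO(m)$ with $\cO(m\cdot\infty)$, so that $R_m$ consists of the polynomials of degree at most $m$. The form $dt$ identifies $K:=\Omega_{\P^1}$ with $\cO(-2)$. Set
\[ \bM:=\coh^0(S^*\otimes Q\otimes K)=\bigoplus_{p,l}R_{i_p+j_l-2}. \]
We regard $M\in\bM$ as a matrix with rows indexed by $p$ and columns indexed by $l$. It defines maps
\begin{equation}\label{eq:mu}
\mu_m(M):\bigoplus_{p,l}R_{m-i_p-j_l}\to R_{m-2};\qquad (u_{pl})\mapsto\sum u_{pl}M_{pl}.
\end{equation}

An exact sequence
\begin{equation}\label{eq:taut}
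0\to S\xrightarrow{\ v\ }V\otimes\cO\xrightarrow{\ w\ }Q\to0
\end{equation}
defines a morphism $f:\P^1\to X$ of degree $d$, whose differential is $df=w(t)v'(t)\,dt\in\bM$. The space $\Mor_d(\P^1,X)$ of all morphisms of degree $d$ is irreducible \cite{stromme}. The morphisms for which both tautological bundles pull back to balanced bundles form an open subset. On this subset the rank of $\mu_m(df)$ is lower semicontinuous. Thus, to prove that $\mu_m(df)$ has maximal rank for a general $f$, it suffices to find one sequence (\ref{eq:taut}) with this property.

\section{The differential of a rational curve and block Hankel matrices}\label{s:hankel}

In this section we calculate $df$ from the extension class of (\ref{eq:taut}), and we use the result to settle the case $a=b$.

By Serre duality $\bE:=\Ext^1(Q,S)$ is the dual of $\bM$. The spaces
\[ H_S:=\coh^0(S^*(-1))=\bigoplus_pR_{i_p-1};\qquad H_Q:=\coh^0(Q(-1))=\bigoplus_lR_{j_l-1} \]
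both have dimension $d$, and there is a surjective multiplication map
\[ \pi:H_S\otimes H_Q\to\bM;\qquad \pi(y\otimes x)_{pl}=y_px_l. \]
For $\xi\in\bE$ define a bilinear form on $H_S\times H_Q$ by $h_\xi(y,x):=\langle\xi,\pi(y\otimes x)\rangle$. In the monomial bases $h_\xi$ is a $d\times d$ matrix whose $(p,l)$ block is a Hankel matrix of size $i_p\times j_l$. Each matrix of this shape comes from exactly one $\xi$.

Let $0\to S\to E_\xi\to Q\to0$ be the extension with class $\xi$. After twisting by $\cO(-1)$, its connecting homomorphism $H_Q\to\coh^1(S(-1))=H_S^*$ is the map induced by $h_\xi$. The kernel of this map is $\coh^0(E_\xi(-1))$. Since $\deg E_\xi=0$, the bundle $E_\xi$ is trivial if and only if $h_\xi$ is nondegenerate. In this case a trivialization of $E_\xi$ gives a sequence (\ref{eq:taut}), and we denote by $f_\xi$ the corresponding morphism. We also set $h_\xi^{-1}:=\sum y^\nu\otimes x^\nu\in H_S\otimes H_Q$, where $(y^\nu)$ and $(x^\nu)$ are dual bases with respect to $h_\xi$.

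\begin{prop}\label{prop:bezout}
If $h_\xi$ is nondegenerate then $df_\xi=\pi(h_\xi^{-1})$.
\end{prop}

\begin{proof}
The polynomial matrix $w(s)v(t)$ vanishes for $s=t$. Therefore
\[ w(s)v(t)=(t-s)\beta(t,s), \]
where $\beta\in H_S\otimes H_Q$; this is the Bezoutian of $v$ and $w$. Differentiating in $t$ gives $\pi(\beta)=\beta(t,t)=w(t)v'(t)$. It remains to show that $\beta=h_\xi^{-1}$.

Choose splittings $\sigma_0$ and $\sigma_\infty$ of $w$ over $\P^1\setminus\{\infty\}$ and $\P^1\setminus\{0\}$ respectively. The class $\xi$ is represented by the cocycle $\xi(t)$ defined by $v\xi=\sigma_0-\sigma_\infty$, and $h_\xi(y,x)=\operatorname{Res}_{t=0}y\xi x\,dt$. For $x\in H_Q$ and $s\neq0,\infty$ we have
\[ \operatorname{Res}_{t=0}\beta(t,s)\xi(t)x(t)\,dt=w(s)\operatorname{Res}_{t=0}\frac{(\sigma_0x)(t)-(\sigma_\infty x)(t)}{t-s}\,dt. \]
The function $\sigma_0x$ is regular at $0$. The function $\sigma_\infty x$ is a section of $V\otimes\cO(-1)$ away from $0$, so it vanishes at $\infty$. Hence the only poles of $(\sigma_\infty x)\,dt/(t-s)$ are $0$ and $s$. By the residue theorem the right hand side equals $w(s)(\sigma_\infty x)(s)=x(s)$. Thus the contraction of $\beta$ with $h_\xi(\cdot,x)$ is $x$ for every $x$, and this characterizes $h_\xi^{-1}$.
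\end{proof}

\begin{defn}
The {\em variety of differentials} $\cD\subset\bM$ is the closure of the set of all $\pi(h_\xi^{-1})$, where $\xi\in\bE$ and $h_\xi$ is nondegenerate.
\end{defn}

Rescaling $\xi$ shows that $\cD$ is a cone. Maximal rank is an open condition, so Proposition \ref{prop:bezout} and the discussion in \S\ref{ss:curves} imply the following.

\begin{cor}\label{cor:reduction}
Fix $m$, and assume that $\mu_m(M)$ has maximal rank for some $M\in\cD$. Then a general $f$ comes from a sequence (\ref{eq:taut}), and $\mu_m(df)$ has maximal rank.
\end{cor}

\begin{thm}\label{thm:square}
Let $a=b$. Then $\cD=\bM$. More precisely, the differential of the map $\xi\mapsto\pi(h_\xi^{-1})$ is invertible at some $\xi_0$ for which $h_{\xi_0}$ is a real symmetric matrix.
\end{thm}

\begin{proof}
In this case $i_p=j_p$ for all $p$. Thus $H_S=H_Q$, and the space of matrices $h_\xi$ is closed under conjugate transposition. It contains the matrix $h_0=h_{\xi_0}$ of the form $\sum_p\int_0^1y_p(t)x_p(t)\,dt$, which is real, symmetric and positive definite. For $\eta\in\bE$ we have $\langle\eta,\pi(h_\xi^{-1})\rangle=\tr(h_\xi^{-1}h_\eta)$. The derivative of this function at $\xi_0$ in the direction $\zeta\neq0$ is
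\[ -\tr(h_0^{-1}h_\zeta h_0^{-1}h_\eta). \]
Choose $\eta$ so that $h_\eta$ is the conjugate transpose of $h_\zeta$. Then the trace is the sum of the squared absolute values of the entries of $h_0^{-1/2}h_\zeta h_0^{-1/2}$, which is nonzero. Hence the differential is injective, and it is invertible because $\dim\bE=\dim\bM$.
\end{proof}

\begin{remark}\label{rmk:notdominant}
The map $\xi\mapsto\pi(h_\xi^{-1})$ is the gradient of $\log\det h_\xi$. For $a=b=1$ the statement $\cD=\bM$ is the classical fact that a rational function can have general critical points \cite{eisenbud.harris,goldberg}; equivalently, the Hankel determinant has nonzero Hessian \cite{mostafazadehfard.simis}. For $a=1$ the question whether $\cD=\bM$ is a form of the one studied by Deopurkar and Patel \cite{deopurkar.patel} for projections of scrolls, and they found that the answer can be negative.

For instance, let $a=1$ and $d=b+1\ge5$. The first $b-1$ entries of a general $M$ generate $R_{b+1}$, so an automorphism of $Q$ makes the last entry zero. If $M=df$, then the last component $w_b$ of $w$ is a quadratic covector which annihilates $v$ and its partial derivatives. The partial derivatives of $w_b$ then annihilate $v$, and Euler's formula gives $w_b\in R_1\cdot\coh^0(Q^*(1))$. This is impossible, since $w_b$ spans a direct summand of $Q^*$.
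\end{remark}

\section{Limits of differentials: tensors of small rank}\label{s:degeneration}

In this section we assume that $a<b$, and we set $k:=\lfloor n/2\rfloor$. Then $a\le k<b$. Our purpose is to prove that $\cD$ contains the following explicit family.

\begin{thm}\label{thm:lowrank}
For any $y^1,\dots,y^k\in H_S$ and $x^1,\dots,x^k\in H_Q$, the matrix $\pi(\sum_\nu y^\nu\otimes x^\nu)$ belongs to $\cD$.
\end{thm}

Since $\cD$ is closed we may assume that the $x^\nu$ and the $y^\nu$ are general. We regard them as the components of two maps
\[ x:\cO(1)^k\to Q;\qquad y:S\to\cO(-1)^k. \]
We need a lemma which compares their cokernels.

\begin{lemma}\label{lemma:cokernels}
The maps $x$ and $y$ are injective, and there is an exact sequence
\[ 0\to\cO^{n-2k}\to\coker x\to\coker y\to0. \]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma:general}(b) $k$ times, starting with $Q(-1)$. Since $\coh^1(\cO)=0$, a general section of $Q(-1)$ induces a general section of each successive quotient. It follows that $x$ is injective and that $\coker x$ is a balanced, globally generated bundle of rank $b-k$ and degree $d-k$.

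Similarly, let $F_p$ be the quotient of $\cO(-1)^k$ by the first $p$ summands of $S$. The bundle $F_{p-1}(i_p)$ is globally generated. All its sections lift to $\cO(i_p-1)^k$, because $S$ is balanced and so $\coh^1(\cO(i_p-i_{p'}))=0$ for all $p'$. Thus Lemma \ref{lemma:general}(b) applies as long as $F_{p-1}$ has rank at least $2$.

If $k>a$, we obtain that $y$ is injective and that $\coker y$ is balanced of rank $k-a$ and degree $d-k$. The quotient of $\coker x$ by $n-2k\in\{0,1\}$ general sections is balanced, with the same rank and degree. Hence it is isomorphic to $\coker y$.

If $k=a$, then $n-2k=1$ and $\coker x=\cO(d-k)$. In this case $F_{a-1}$ is a line bundle, so $y$ is injective and $\coker y\simeq\cO_Z$ for an effective divisor $Z$ of degree $d-k$. The required sequence is $0\to\cO\to\cO(Z)\to\cO_Z\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowrank}]
Let $\theta$ be the composition $Q\to\coker x\to\coker y$. Define $\xi\in\bE$ to be the pull-back by $\theta$ of the extension
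\[ 0\to S\to\cO(-1)^k\to\coker y\to0. \]
The map $H_Q\to H_S^*$ induced by $h_\xi$ is the composition
\[ H_Q\to\coh^0((\coker x)(-1))\to\coh^0((\coker y)(-1))\to\coh^1(S(-1)). \]
The first arrow is surjective, with kernel spanned by the $x^\nu$. The second is an isomorphism, by Lemma \ref{lemma:cokernels}. The third is injective, and its image is the kernel of $\coh^1(S(-1))\to\coh^1(\cO(-2)^k)$, which is the annihilator of the $y^\nu$. Therefore $h_\xi$ has rank $d-k$, and its two kernels have the bases $(y^\nu)$ and $(x^\nu)$.

We claim that the $k^2$ matrices $\pi(y^\nu\otimes x^{\nu'})$ are linearly independent. The bundle $E:=E_\xi$ is the fibre product of $Q$ and $\cO(-1)^k$ over $\coker y$. The projection $E\to\cO(-1)^k$ is surjective and it restricts to $y$ on $S$. Since $\theta x=0$, the map $x$ lifts to an injective map $\cO(1)^k\to E$. A nonzero $k\times k$ matrix $c$ of scalars thus gives a nonzero map
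\[ \Phi:E\to\cO(-1)^k\xrightarrow{\ c\ }\cO(1)^k\otimes K\to E\otimes K. \]
The induced map $S\to Q\otimes K$ is $xcy$, the linear combination of our matrices with coefficients $c$. If it vanishes, then $\Phi$ induces maps $S\to S\otimes K$ and $Q\to Q\otimes K$. Both are zero, because $S$ and $Q$ are balanced. Hence $\Phi$ comes from a map $Q\to S\otimes K$, which is zero for degree reasons. This contradiction proves the claim.

Since $\bE=\bM^*$, the claim provides $\eta\in\bE$ such that $h_\eta(y^\nu,x^{\nu'})$ is the identity matrix $I_k$. Extend $(y^\nu)$ and $(x^\nu)$ to bases of $H_S$ and $H_Q$. In these bases
\[ h_{\xi+\varepsilon\eta}=\begin{pmatrix}\varepsilon I_k&O(\varepsilon)\\ O(\varepsilon)&C+O(\varepsilon)\end{pmatrix}, \]
where $C$ is invertible. This matrix is invertible for small $\varepsilon\neq0$, and
\[ \lim_{\varepsilon\to0}\varepsilon\, h_{\xi+\varepsilon\eta}^{-1}=\begin{pmatrix}I_k&0\\0&0\end{pmatrix}=\sum_\nu y^\nu\otimes x^\nu. \]
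The theorem follows by applying $\pi$, because $\cD$ is a closed cone.
\end{proof}

\begin{remark}
The splitting type of $E_\xi$ stratifies $\bE$, and the strata correspond to Schubert strata of finite codimension in the affine Grassmannian of $\GL_n$. The curves $f_\xi$ come from the open stratum. In the proof we approach the stratum of $\cO(1)^k\oplus\cO^{n-2k}\oplus\cO(-1)^k$, and the limits of differentials are conormal vectors to it.
\end{remark}

\section{The maximal rank property: proof of Theorem \ref{thm:maxrank}}\label{s:maxrank}

The source of $\mu_m$ is zero for $m<e$, and it is larger than the target for $m\gg0$ because $ab\ge2$. Surjectivity for one $m\ge2$ implies it for all larger $m$. Hence it suffices to prove the theorem for each fixed $m\ge e$.

For $a=1$ we use Sacchiero's theorem \cite{sacchiero,ran:normal}: a general morphism $\P^1\to\P^b$ of degree $d\ge b\ge2$ is an immersion with balanced normal bundle. If $\mu_m(df)$ is not injective then $\coh^0(N_f^*(m))\neq0$, so $\coh^1(N_f^*(m))=0$ and $\mu_m(df)$ is surjective. (That $Q$ is balanced in this case is Lemma \ref{lemma:general}(b).) For $a=b$ the theorem follows from Theorem \ref{thm:square}, Lemma \ref{lemma:general}(a) and Corollary \ref{cor:reduction}.

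{\em For the rest of this section we assume that $2\le a<b$.} Then $k=\lfloor n/2\rfloor$ satisfies
\begin{equation}\label{eq:k}
2\le k<b\le2k-1.
\end{equation}

\subsection{A lower bound for the rank}
Set $\delta:=m+1-e\ge1$. The part of the source of (\ref{eq:mu}) which belongs to the column $l$ has dimension
\[ L_l:=\sum_p(m+1-i_p-j_l)_+. \]
Then $L_1\ge\dots\ge L_b$. Explicitly, $L_l=a(\delta-1)+a_0$ for $l\le b_0$. For $l>b_0$ we have $L_l=L_1-a\ge1$ if $\delta\ge2$, and $L_l=0$ if $\delta=1$. The target of (\ref{eq:mu}) has dimension $m-1$, and we will often use that
\begin{equation}\label{eq:mj}
m-j=i+\delta-1\ge j.
\end{equation}

Call a matrix $\pi(y\otimes x)$ a {\em product}. If we add several products whose sets of nonzero columns are disjoint, then the image of $\mu_m$ for the sum is the sum of their images. Translating a product by $\gamma\in\GL_2$ gives a product with the same nonzero columns, and it translates the image by $\gamma$. Lemma \ref{lemma:translate} and Theorem \ref{thm:lowrank} therefore give:

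\begin{lemma}\label{lemma:add}
Let $M_1,M_2,\dots$ be at most $k$ products with pairwise disjoint sets of nonzero columns. Then there exists $M\in\cD$ such that
\[ \operatorname{rank}\mu_m(M)=\min\Bigl(m-1,\ \sum_\nu\operatorname{rank}\mu_m(M_\nu)\Bigr). \]
\end{lemma}

We apply this by assigning to the $l$-th product the column $l$, together with the column $k+l$ when it exists. By (\ref{eq:k}) each column is assigned once.

\begin{prop}\label{prop:rho}
There exists $M\in\cD$ such that $\mu_m(M)$ has rank at least $\min(m-1,\rho)$, where
\begin{equation}\label{eq:rho}
\rho:=\sum_{l=1}^k\min(L_l,m-j_l)+\sum_{l=1}^{b-k}\min(L_{k+l},j_l-1).
\end{equation}
\end{prop}

\begin{proof}
Take a general $y\in H_S$ and set $A_l:=\sum_py_pR_{m-i_p-j_l}\subset R_{m-j_l-1}$. By Lemma \ref{lemma:general}(a), $\dim A_l=\min(L_l,m-j_l)$. The image of $\mu_m(\pi(y\otimes x))$ is $\sum_lx_lA_l$. Let $u$ be a general linear form, with zero $z$. For $1\le l\le k$ let $M_l:=\pi(y\otimes x)$, where $x_l=u^{j_l-1}$, where $x_{k+l}$ does not vanish at $z$ (if $k+l\le b$), and where the other components of $x$ are zero.

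The space $x_lA_l$ has dimension $\min(L_l,m-j_l)$, and its elements vanish at $z$ to order at least $j_l-1$. By (\ref{eq:orders}), the image of $x_{k+l}A_{k+l}$ modulo $u^{j_l-1}$ has dimension $\min(\dim A_{k+l},j_l-1)$. This equals $\min(L_{k+l},j_l-1)$, because $L_{k+l}>0$ implies that $m-j_{k+l}\ge i\ge j_l-1$. Thus the ranks of the maps $\mu_m(M_l)$ add up to at least $\rho$, and we apply Lemma \ref{lemma:add}.
\end{proof}

The next lemma shows that this bound gives maximal rank, except in three situations.

\begin{lemma}\label{lemma:numerical}
Assume that none of the following holds:
\begin{itemize}
\item[(E1)] $\delta=1$ and $b_0=1$;
\item[(E2)] $\delta=1$, $a=2$ and $a_0=j=2$;
\item[(E3)] $\delta=1$, $a=2$ and $a_0=j=1$.
\end{itemize}
Then $\rho=L_1+\dots+L_b$ or $\rho\ge m-1$.
\end{lemma}

\begin{proof}
Assume that $\rho\neq L_1+\dots+L_b$. There are two cases, according to which sum in (\ref{eq:rho}) is responsible.

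\smallskip
\noindent{\em Case 1: $L_l>m-j_l$ for some $l\le k$.} Then $L_1\ge m-j$, so the first term of (\ref{eq:rho}) equals $m-j$. We must show that the other $b-1$ terms add up to at least $j-1$. If $b_0\ge2$, the second term is $m-j\ge j$.

Let $b_0=1$. Then $\delta\ge2$, since (E1) is excluded, and $L_2=\dots=L_b=L':=L_1-a\ge1$. By (\ref{eq:mj}) we have $m-j-1\ge j$, so each of the other terms is at least $\min(L',j-1)$. We are done if $L'\ge j-1$. Otherwise their sum is at least
\[ (b-1)L'\ge aL'\ge L'+a-1=L_1-1\ge m-j-1\ge j. \]

\smallskip
\noindent{\em Case 2: $L_l\le m-j_l$ for all $l\le k$, and $L_{k+l}\ge j_l$ for some $l$.} Then $L_1\ge\dots\ge L_{k+1}\ge j$, and $\rho=j-1+\sigma$, where
\[ \sigma:=\sum_{l=1}^kL_l+\sum_{l=2}^{b-k}\min(L_{k+l},j_l-1). \]
By (\ref{eq:mj}) we must show that $\sigma\ge i+\delta-1$. Note that
\begin{equation}\label{eq:2i}
2i\le d\le b(j+1)-1.
\end{equation}
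Note also that for $\delta\ge2$ all $L_l$ are positive and $L_1\ge2\delta-1$.

\smallskip
\noindent{\em Case 2.1: $\delta\ge2$ and $j\ge2$.} We have
\[ \sigma\ge L_1+(k-1)j+(b-k-1)=L_1+(k-1)(j-1)+b-2. \]
Using $2L_1\ge j+2\delta-1$, then $2(k-1)\ge b-1$, and finally (\ref{eq:2i}), we obtain
\[ 2\sigma\ge2\delta+b(j+1)-4\ge2i+2\delta-3. \]
Since $\sigma$ is an integer, $\sigma\ge i+\delta-1$.

\smallskip
\noindent{\em Case 2.2: $\delta\ge2$ and $j=1$.} For $2\le l\le b-k$ we have $L_l+\min(L_{k+l},j_l-1)\ge2$. Indeed, $L_l\ge3$ if $j_l=1$, and both terms are positive if $j_l=2$. Therefore
\[ \sigma\ge L_1+2(b-k-1)+(2k-b)\ge2\delta+b-3. \]
This is at least $i+\delta-1$, because $i\le b-1$ by (\ref{eq:2i}).

\smallskip
\noindent{\em Case 2.3: $\delta=1$.} Since $L_{k+1}\ge j>0$, we have $b_0\ge k+1$ and $a_0\ge j$. Thus $\sigma\ge ka_0$. By (\ref{eq:k}) we have $b_1<k$, so $d=bj+b_1<3kj$. If $a\ge3$ then $i<kj\le\sigma$. If $a=2$ then $j\le a_0\le2$, and the exclusion of (E2) and (E3) leaves $j=1$ and $a_0=2$. In this case $i<3k/2<\sigma$.
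\end{proof}

\subsection{The exceptional cases}
By Corollary \ref{cor:reduction}, Proposition \ref{prop:rho} and Lemma \ref{lemma:numerical}, it remains to treat (E1)--(E3). In these cases $m=e$, so only the entries $M_{pl}$ with $p\le a_0$ and $l\le b_0$ matter.

\smallskip
\noindent{\em Case (E1).} Only the first column matters. Since $i\ge j$, every form of degree $i+j-2$ belongs to the ideal $(z_0^{j-1},z_1^{j-1})$. Thus the relevant entries of a sum of two products can be chosen arbitrarily. As $k\ge2$, we conclude by Theorem \ref{thm:lowrank} and Lemma \ref{lemma:general}(a).

\smallskip
\noindent{\em Case (E2).} Here $m-1=i+1$ and $i\ge b\ge3$. Take $y=(y_1,y_2)$ general. If $x$ has the components $z_0$ and $z_1$ in two of the first $b_0$ columns, and zero elsewhere, then the image of $\mu_m(\pi(y\otimes x))$ is $y_1R_1+y_2R_1$. By Lemma \ref{lemma:general}(a) its dimension is $4$. If only one of these components is nonzero, the dimension is $2$. We can cover the first $b_0$ columns by $\lceil b_0/2\rceil\le k$ such products, and Lemma \ref{lemma:add} gives $M\in\cD$ for which the rank is $\min(m-1,2b_0)$. This is maximal.

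\smallskip
\noindent{\em Case (E3).} We argue directly with a general $f$. It comes from a sequence (\ref{eq:taut}), because $\cD\neq\emptyset$. Here $d=2i+1<2b$, $b_0=2b-d$ and $m=i+1$, and $v=(v_1,v_2)$ consists of general vectors $v_1\in V\otimes R_i$ and $v_2\in V\otimes R_{i+1}$. The source of $\mu_m(df)$ is the $b_0$-dimensional space
\[ \coh^0(Q^*(1))=\{\lambda=\lambda_0+t\lambda_1:\ \lambda_0,\lambda_1\in V^*,\ \lambda v_1=\lambda v_2=0\}, \]
and the target has dimension $i$. The map sends $\lambda$ to $\lambda v_1'=-\lambda_1v_1$.

Let $U\subset V^*$ be the annihilator of the coefficients of $v_1$; it has dimension $b+1-i$. The kernel of $\mu_m(df)$ consists of those $\lambda\in U\otimes R_1$ for which $\lambda v_2=0$ in $R_{i+2}$. A basis of $U$ evaluated on $v_2$ gives general forms of degree $i+1$. By Lemma \ref{lemma:general}(a) the kernel has dimension
\[ \bigl(2(b+1-i)-(i+3)\bigr)_+=(b_0-i)_+. \]
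Hence $\mu_m(df)$ has maximal rank. This completes the proof of Theorem \ref{thm:maxrank}. \qed

\section{The splitting type of the normal bundle}\label{s:normal}

We now deduce the results stated in the introduction, and then we treat the Lagrangian Grassmannian.

\subsection{Curves of degree at least $b$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:maxrank} the map $\mu_m(df)$ is surjective for $m\gg0$. Thus $f$ is an immersion, and there is an exact sequence
\[ 0\to N_f^*\to f^*\Omega_X\to\cO(-2)\to0. \]
Set $\varphi(m):=\dim\coh^0(N_f^*(m))$. By (\ref{eq:T}), $\varphi(m)=0$ for $m<e$. For $m\ge e$, Theorem \ref{thm:maxrank} gives
\[ \varphi(m)=\bigl(r_0(m-e+1)+r_1(m-e)+r_2(m-e-1)_+-(m-1)\bigr)_+. \]

If $e\le r_0$, the expression in the outer parentheses is positive for all $m\ge e$. The multiplicity of $\cO(m)$ in $N_f$ is $\varphi(m)-2\varphi(m-1)+\varphi(m-2)$. For $m=e,e+1,e+2$ this equals $r_0-e+1$, $r_1+e-2$ and $r_2$ respectively, and it is zero otherwise. This proves (a).

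Let $e>r_0$, so that $\varphi(e)=0$. If $\varphi(m)>0$, then $m\ge e+1$, hence $\coh^1(f^*\Omega_X(m))=0$; also $\mu_m(df)$ is surjective. Therefore $\coh^1(N_f^*(m))=0$. It follows that $N_f$ is balanced, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
The evaluation map $\Mor_d(\P^1,X)\times(\P^1)^q\to X^q$ is dominant if and only if its differential is surjective at a general point $(f,t_1,\dots,t_q)$. This means that $\coh^0(N_f)$ surjects onto the sum of the fibres of $N_f$ at $t_1,\dots,t_q$. Equivalently, all summands of $N_f$ have degree at least $q-1$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Curves of small degree}
Let $d\ge1$ be arbitrary, and set $a':=\min(a,d)$, $b':=\min(b,d)$ and $X':=\Gr(a',a'+b')$. Theorem \ref{thm:main} applies to curves of degree $d$ in $X'$, unless $d=1$ and $X'=\P^1$. The reduction to $X'$ uses the kernel and the span of a curve, as in \cite{buch}.

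\begin{prop}\label{prop:degenerate}
Let $f:\P^1\to X$ and $f':\P^1\to X'$ be general of degree $d$, and let $S'$ and $Q'$ be the pull-backs by $f'$ of the tautological bundles. Then
\[ N_f\simeq N_{f'}\oplus(S'^*)^{b-b'}\oplus(Q')^{a-a'}\oplus\cO^{(a-a')(b-b')}. \]
\end{prop}

\begin{proof}
For any $f$ of degree $d$, the Riemann--Roch theorem shows that the pull-back of the tautological subbundle has at least $a-d$ independent sections. Similarly, the dual of the pull-back of the quotient bundle has at least $b-d$. Hence there are subspaces $V_1\subset V_2\subset V$, with $\dim V_1=a-a'$ and $\dim V/V_2=b-b'$, such that $V_1\subset f(t)\subset V_2$ for all $t$. The group $\GL(V)$ acts transitively on such pairs. A general $f$ is therefore a translate of a general morphism $f'$ to $\Gr(a',V_2/V_1)=X'$. For this morphism
\[ f^*T_X=(S'^*\oplus\cO^{a-a'})\otimes(Q'\oplus\cO^{b-b'}), \]
and $df=df'$ takes values in the summand $S'^*\otimes Q'$.
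\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balanced}]
For $d\ge b$ the statement follows from Theorem \ref{thm:main}. Let $d<b$. If $d\le a$ then Proposition \ref{prop:degenerate} gives
\[ N_f\simeq\cO(2)^{d^2-1}\oplus\cO(1)^{d(n-2d)}\oplus\cO^{(a-d)(b-d)}, \]
which is balanced exactly when $d=1$ or $d=a$. If $a<d<b$ then $\cO(i)$ is a summand of $S'^*$, hence of $N_f$. The bundle $f'^*T_{X'}$ has slope $1+d/a>2$, so $N_{f'}$ has slope greater than $1+d/a\ge i+1$. Thus $N_f$ also has a summand of degree at least $i+2$.
\end{proof}

\subsection{The Lagrangian Grassmannian}\label{ss:lagrangian}
Let $\LG(a,2a)$ be the variety of Lagrangian subspaces in a symplectic vector space of dimension $2a$. Its tangent bundle is the symmetric square of the dual tautological bundle, and its space of rational curves of a given degree is irreducible \cite{thomsen}.

\begin{thm}\label{thm:lagrangian}
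Let $d\ge a\ge2$, and let $f:\P^1\to\LG(a,2a)$ be general of degree $d$. Set
\[ e:=2i;\qquad r_0:=\binom{a_0+1}{2};\qquad r_1:=a_0a_1;\qquad r_2:=\binom{a_1+1}{2}. \]
If $e\le r_0$ then $N_f\simeq\cO(e)^{r_0-e+1}\oplus\cO(e+1)^{r_1+e-2}\oplus\cO(e+2)^{r_2}$. Otherwise $N_f$ is balanced.
\end{thm}

\begin{proof}
We use \S\ref{s:hankel} with $b=a$ and $Q=S^*$. Let $\xi\in\coh^1(\Sym^2S)\subset\bE$; these are the classes for which $h_\xi$ is symmetric. The bundle $E_\xi$ is obtained by regluing $S\oplus S^*$ with the matrix $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$, which preserves the standard symplectic form. Thus $E_\xi$ is a symplectic bundle in which $S$ is Lagrangian. If $E_\xi$ is trivial then the form is constant, and $f_\xi$ takes values in $\LG(a,2a)$.

The assignment $\xi\mapsto df_\xi$ is a rational map
\[ \coh^1(\Sym^2S)\dashrightarrow\coh^0(\Sym^2S^*\otimes K) \]
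between spaces of the same dimension. By Theorem \ref{thm:square} its differential is injective at $\xi_0$, so it is dominant. Lemma \ref{lemma:general}(a) and semicontinuity imply that all the maps $\mu_m(df)$ have maximal rank for a general $f$. Since $\Sym^2S^*=\cO(e)^{r_0}\oplus\cO(e+1)^{r_1}\oplus\cO(e+2)^{r_2}$, the proof of Theorem \ref{thm:main} applies without change.
\end{proof}

\section{Examples}\label{s:examples}

We end with an explicit limit of differentials and with two lists of normal bundles.

\begin{example}
Let $X=\Gr(2,6)$ and $d=12$, so that $i=6$, $j=3$ and $f^*T_X=\cO(9)^8$. Take
\[ y^1=(1,t),\quad x^1=(1,t^2,0,0);\qquad y^2=(t^4,t^5),\quad x^2=(0,0,1,t^2). \]
By Theorem \ref{thm:lowrank} the matrix
\[ \pi(y^1\otimes x^1+y^2\otimes x^2)=\begin{pmatrix}1&t^2&t^4&t^6\\ t&t^3&t^5&t^7\end{pmatrix} \]
is a limit of differentials. Its entries form a basis of $R_7$, so $\mu_9(df)$ is bijective for a general $f$ and $N_f\simeq\cO(10)^7$. In particular, eleven general lines in $\P^5$ are rulings of a rational surface scroll of degree $12$.
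\end{example}

\begin{example}
Let $a=2$ and $d\ge b$. In condition (ii) of Corollary \ref{cor:balanced} the degree $d$ is odd and $i+j\le b_0$, which forces $j=1$. Thus $N_f$ is not balanced exactly when $d$ is odd and $b<d\le(4b-1)/3$. The first instance is $d=5$ in $\Gr(2,6)$, where $N_f\simeq\cO(3)\oplus\cO(4)^5\oplus\cO(5)$.
\end{example}

\subsection{Normal bundles in $\Gr(3,7)$}
In the table, $c^r$ stands for $\cO(c)^r$, and the last column is the number from Corollary \ref{cor:points}.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $f^*T_X$ & $N_f$ & general points\\
\hline
$4$ & $2^8,\ 3^4$ & $2^7,\ 3^4$ & $3$\\
$5$ & $2^3,\ 3^7,\ 4^2$ & $2^2,\ 3^7,\ 4^2$ & $3$\\
$6$ & $3^6,\ 4^6$ & $3^4,\ 4^7$ & $4$\\
$7$ & $3^2,\ 4^7,\ 5^3$ & $4^8,\ 5^3$ & $5$\\
$8$ & $4^4,\ 5^8$ & $4^1,\ 5^{10}$ & $5$\\
\hline
\end{tabular}
\end{center}
\medskip

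For $d=5$ a count of parameters would allow four points. For $d=7$ the normal bundle is balanced although $f^*T_X$ is not.

\end{document}
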